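# A Dichotomy for Robust Satisfiability over Free Amalgamation Structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** An algorithm for a constraint satisfaction problem is robust if it satisfies almost all constraints of every almost satisfiable instance. Barto and Kozik proved that, over finite domains, linear equations are the only obstruction to such algorithms. We study the question over infinite domains. Our first result is a second obstruction, which comes from model theory: assuming the Unique Games Conjecture, an $\omega$-categorical template with equality has no robust algorithm if its model-complete core is unstable. Our second result extends the theorem of Barto and Kozik to all first-order reducts of unary structures. Together, these results classify robust satisfiability for all reducts with equality of generically ordered homogeneous structures with free amalgamation.

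## 1. Introduction

Efficient algorithms for constraint satisfaction problems (CSPs) differ in how well they tolerate noise. Zwick [24] showed how to satisfy almost all clauses of an almost satisfiable instance of 2-SAT or Horn-SAT. Håstad [18] showed that the same task is NP-hard for linear equations. Guruswami and Zhou [17] conjectured that the finite-domain CSPs that tolerate noise are those of *bounded width*, that is, those decided by local consistency checking. Dalmau and Krokhin [15] developed the algebraic approach to this conjecture, and Barto and Kozik [3] proved it.

Many natural CSPs require an infinite domain, and here only particular families have been understood. Correlation clustering, the CSP of $(\mathbb N;=,\neq)$, tolerates noise [11]. Ordering problems [16] and phylogeny problems [13] do not, assuming the Unique Games Conjecture (UGC) of Khot [19]. In particular, the finite-domain criterion fails for $(\mathbb Q;<)$, which has bounded width. To our knowledge, no general criterion has been given that accounts for these examples. In this paper we give one, and prove it for a large class of templates.

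We first make the problem precise. For a structure $\mathbb A$ with a finite relational signature, consider the following task.

**Input.** A list $I$ of atomic formulas over $\mathbb A$, called *constraints*.
**Output.** A sublist of $I$ that is satisfiable in $\mathbb A$.

Let $\operatorname{opt}(I)$ be the least fraction of constraints that has to be deleted. We call $\operatorname{CSP}(\mathbb A)$ *robustly solvable* if some randomised polynomial-time algorithm for this task deletes an expected fraction of at most $g(\operatorname{opt}(I))$, where $g(0)=0$ and $g(\varepsilon)\to0$ as $\varepsilon\to0$. We say that $\operatorname{CSP}(\mathbb A)$ has a *hard gap* if there is $\gamma>0$ such that, for every $\varepsilon>0$, it is NP-hard to distinguish $\operatorname{opt}(I)\le\varepsilon$ from $\operatorname{opt}(I)\ge\gamma$. A problem with a hard gap is not robustly solvable unless $\mathrm{NP}=\mathrm{RP}$.

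A *free amalgamation class* is a class of finite structures in a finite relational signature that is closed under isomorphisms, under substructures, and under gluing two members along a common substructure without adding tuples. Its members, equipped with arbitrary linear orders, form the age of a countable homogeneous structure, which we call an *ordered free amalgamation structure*. Reducts of such structures include $(\mathbb Q;<)$, the random graph, the random tournament, the random hypergraphs, and Henson's graphs and digraphs. Our main result is the following.

**Theorem 1.1.** *Let $\mathbb A$ be a finite-signature first-order reduct of an ordered free amalgamation structure, and suppose that equality is a relation of $\mathbb A$. If the model-complete core of $\mathbb A$ is stable and $\mathbb A$ does not pp-construct linear equations over any prime field, then $\operatorname{CSP}(\mathbb A)$ is robustly solvable. Otherwise, assuming the UGC, $\operatorname{CSP}(\mathbb A)$ has a hard gap.*

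The theorem rests on two results of independent interest. The first holds for every $\omega$-categorical template.

**Theorem 1.2.** *Assume the UGC. Let $\mathbb A$ be an $\omega$-categorical structure with a finite signature that includes equality. If the model-complete core of $\mathbb A$ is unstable, then $\operatorname{CSP}(\mathbb A)$ has a hard gap.*

The second needs neither equality nor the UGC. A structure is *unary* if all its relations are unary.

**Theorem 1.3.** *Let $\mathbb A$ be a finite-signature first-order reduct of a unary structure. If $\operatorname{CSP}(\mathbb A)$ has bounded width, then it is robustly solvable, with $g(\varepsilon)=O(1/\log\log(1/\varepsilon))$. Otherwise it has a hard gap.*

We comment on the scope of these results.

1. Theorem 1.2 applies to templates in which no order is definable. Let $(V;E)$ be the random graph, and let $N$ be non-adjacency of distinct vertices. The CSP of $(V;=,E,N)$ is decided by contracting equalities and looking for a direct conflict, yet it has a hard gap.
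2. Equality cannot be dropped from Theorem 1.2. For $(V;E,N)$, an optimal solution is found by treating each pair of variables separately.
3. Every finite structure is a reduct of a unary structure. So the class in Theorem 1.3 contains the templates of [3], as well as correlation clustering and all equality constraint languages [7].
4. Robust algorithms for promise problems are studied in [10]. Those templates are finite, whereas a satisfiable instance in our setting may need unboundedly many values.

Our strategy is as follows. For Theorem 1.2, we design a dictatorship test in which equality constraints force a solution to use few values, and few values cannot detect the direction of an edge (Section 3). For Theorem 1.3, we round a semidefinite program to a finite-domain instance whose values are types of tuples (Section 4). The main difficulty is that a solution of this instance can contain a long chain of equalities whose ends are required to differ. We show that a suitably chosen solution contains no such chain. Finally, we prove that every stable core in Theorem 1.1 comes from a unary structure (Section 5).

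## 2. Notation

All structures are relational and at most countable. We write $[n]$ for $\{1,\dots,n\}$, and $V_C$ for the set of variables of a constraint $C$. Constraints may be repeated in an instance. Equality may always be used in primitive positive (pp) formulas, but it may be used in instances only if it is a relation of the template.

Homomorphically equivalent structures have the same satisfiable lists of constraints. Every $\omega$-categorical structure is homomorphically equivalent to an induced substructure that is a *model-complete core*, which we call its *core*. The core is $\omega$-categorical or finite. Every orbit of tuples of the core is pp-definable in it, and hence preserved by its endomorphisms [6].

A structure is *unstable* if for some formula $\varphi$ there are arbitrarily long sequences of tuples $\bar a_k,\bar b_k$ such that $\varphi(\bar a_k,\bar b_l)$ holds if and only if $k\le l$. Otherwise it is *stable*.

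A *pp-power* of $\mathbb A$ is a structure on some $A^d$ whose relations are pp-definable in $\mathbb A$. We say that $\mathbb A$ *pp-constructs* the structures that are homomorphically equivalent to its pp-powers. This relation is transitive, and an $\omega$-categorical structure pp-constructs every expansion of its core by finitely many constants [4]. For a prime $p$, let $\mathbb L_p$ be the structure on $\mathbb Z_p$ with the relations $ax+by+cz=e$, where $a,b,c\ne0$.

The next lemma is standard over finite domains (compare [15]). We include the proof because equality need not be a relation of $\mathbb A$.

**Lemma 2.1.** *If $\mathbb A$ pp-constructs $\mathbb L_p$, then $\operatorname{CSP}(\mathbb A)$ has a hard gap.*

*Proof.* Let $\alpha$ and $\beta$ be homomorphisms from $\mathbb L_p$ to a pp-power on $A^d$ and back. Then $\beta\alpha$ is the identity, since $x+x-x=e$ defines $e$.

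Given a system of equations, introduce $d$ variables for each unknown, and replace each equation by its pp-definition with fresh quantified variables. Remove equalities that involve quantified variables by substitution, and enforce the other equalities by identifying variables. Any values for two unknowns of an equation extend to a solution of that equation. So these identifications are respected by $\alpha\circ s$ for *every* assignment $s$ to the unknowns.

What remains of each definition is a conjunction of at most $L$ atoms, for a constant $L$. It is nonempty, because $\beta\alpha$ is the identity and not every triple is a solution. If $s$ satisfies an equation, then $\alpha\circ s$ extends to satisfy its atoms. If an assignment satisfies the atoms of an equation, then its image under $\beta$ satisfies the equation. Hence the reduction changes $\operatorname{opt}$ by a factor of at most $L$. By [18], it is NP-hard to distinguish systems with $\operatorname{opt}\le\varepsilon$ from systems with $\operatorname{opt}\ge 1-1/p-\varepsilon$. ∎

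## 3. Unstable Cores

Theorem 1.2 is a consequence of the following statement about directed graphs.

**Proposition 3.1.** *Assume the UGC. Let $O\subseteq D^2$ satisfy $O\cap O^{-1}=\emptyset$, and suppose that for every $m$ there are $e_0,\dots,e_{m-1}\in D$ with $(e_a,e_b)\in O$ whenever $a<b$. Then, for every rational $0<\varepsilon<1$, it is NP-hard to distinguish instances of $\operatorname{CSP}(D;=,O)$ with $\operatorname{opt}\le4\varepsilon$ from instances with $\operatorname{opt}\ge1/10$.*

The reduction follows the scheme of [20]. Noisy equality constraints appear in the hardness proof for multicut [14], and edges spread over many scales are used for ordering problems in [12, 16]. Unlike there, we may not assume that $O$ is transitive or acyclic.

### 3.1. Unique Games and Noise Stability

A *unique game* consists of a bipartite graph with sides $V$ and $W$, in which all vertices of $V$ have the same degree, and a permutation $\pi_{vw}$ of $[R]$ for each edge. A labelling $\ell\colon V\cup W\to[R]$ satisfies the edge $vw$ if $\pi_{vw}(\ell(v))=\ell(w)$. The UGC states that for every $\zeta>0$ there is an $R$ for which it is NP-hard to distinguish games where a fraction $1-\zeta$ of the edges can be satisfied from games where at most a fraction $\zeta$ can.

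For $f\colon\mathbb Z_m^R\to[0,1]$, let $\operatorname{Stab}_\rho(f)=\mathbb E[f(x)f(y)]$. Here $x$ is uniform, and $y$ is a *$\rho$-noisy copy* of $x$: each coordinate is independently resampled with probability $1-\rho$. We write $\operatorname{Inf}_l^{\le k}(f)$ for the degree-$k$ influence of coordinate $l$. These influences are convex in $f$, each is at most $1$, and their sum is at most $k$.

We use the Majority is Stablest theorem [21, Theorem 4.4], combined with the hypercontractive bound on Gaussian noise stability.

**Theorem 3.2.** *For all $m\ge2$, $0<\rho<1$ and $\delta>0$ there are $\tau>0$ and $k$ such that the following holds for every $R$. If $f\colon\mathbb Z_m^R\to[0,1]$ satisfies $\operatorname{Inf}^{\le k}_l(f)\le\tau$ for all $l$, then $\operatorname{Stab}_\rho(f)\le(\mathbb Ef)^{2/(1+\rho)}+\delta$.*

### 3.2. Harmonic Shifts

Let $H=\sum_{b=1}^{m-1}1/b$. A *harmonic shift* of $x\in\mathbb Z_m^R$ is a vector $y=x+z$ in which the coordinates of $z$ are chosen independently as follows. With probability $\varepsilon$, the coordinate is uniform in $\mathbb Z_m$. Otherwise it takes the value $b\in[m-1]$ with probability $1/(bH)$.

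**Lemma 3.3.** *Let $x$ be uniform and let $y$ be a harmonic shift of $x$.*

1. *Identify $\mathbb Z_m$ with $\{0,\dots,m-1\}$. For each $l$, we have $x_l<y_l$ with probability at least $1-\varepsilon-1/H$.*
2. *For all real functions $f,f'$ on $\mathbb Z_m^R$,*
$$\big|\mathbb E[f(x)f'(y)]-\mathbb E[f'(x)f(y)]\big|\le\frac{6}{\varepsilon H}\,\|f\|_2\|f'\|_2 .$$

*Proof.* A shift by $b$ wraps around with probability $b/m$, and $\sum_b\frac1{bH}\cdot\frac bm\le\frac1H$. This proves the first item.

The operator $T$ that averages over harmonic shifts is diagonalised by the characters. In one coordinate, a nonzero frequency $\theta$ has the eigenvalue
$$\frac{1-\varepsilon}{H}\sum_{b=1}^{m-1}\frac{e^{2\pi i\theta b/m}}{b}.$$
Its modulus is at most $1-\varepsilon$. Its imaginary part is at most $3(1-\varepsilon)/H$ in absolute value, by the classical bound $|\sum_{b\le n}\sin(bu)/b|<3$.

Now $|\operatorname{Im}(zz')|\le|\operatorname{Im}z||z'|+|z||\operatorname{Im}z'|$ for complex $z,z'$. So a character with $t$ nonzero frequencies has an eigenvalue whose imaginary part is at most $3t(1-\varepsilon)^t/H\le3/(\varepsilon H)$ in absolute value. Thus $\|T-T^*\|\le6/(\varepsilon H)$. ∎

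### 3.3. The Reduction

*Proof of Proposition 3.1.* Put $\rho=1-\varepsilon$ and $\kappa=(1-\rho)/(1+\rho)$. Choose, in this order:

- an integer $s$ with $(2/s)^\kappa\le1/100$;
- an integer $m$ with $H\ge300s/\varepsilon$;
- $\tau$ and $k$ from Theorem 3.2 for $\delta=1/(100s)$;
- $\zeta\le\min(\varepsilon,\tau^2/(400sk))$.

Given a unique game, we use the variables $(w,x)$ for $w\in W$ and $x\in\mathbb Z_m^R$. Define $x^{vw}$ by $x^{vw}_{\pi_{vw}(l)}=x_l$. To draw a constraint, choose $v\in V$, two independent neighbours $w,w'$ of $v$, and $x\in\mathbb Z_m^R$, all uniformly. Then perform one of two tests, each with probability $1/2$.

- **Equality test.** Choose a $\rho$-noisy copy $y$ of $x$, and require $(w,x^{vw})=(w',y^{vw'})$.
- **Direction test.** Choose a harmonic shift $y$ of $x$, and require $O\big((w,x^{vw}),(w',y^{vw'})\big)$.

Since $m$ and $R$ are constants, this distribution is represented by a list of polynomial length.

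*(Completeness.)* Suppose that $\ell$ satisfies a fraction $1-\zeta$ of the edges. Assign $e_a$ to $(w,x)$, where $a=x_{\ell(w)}$. If both chosen edges are satisfied, then the two values tested are indexed by $x_{\ell(v)}$ and $y_{\ell(v)}$. By Lemma 3.3, each test fails with probability at most $2\zeta+\varepsilon+1/H\le4\varepsilon$.

*(Soundness.)* Suppose that no labelling satisfies more than a fraction $\zeta$ of the edges, and let $h$ be any assignment. For $v\in V$ and $e\in D$, put
$$f_{v,e}(x)=\Pr_w[h(w,x^{vw})=e],\qquad m_{v,e}=\mathbb Ef_{v,e}.$$
Call $e$ *heavy* at $v$ if $m_{v,e}\ge1/s$, and *light* otherwise. Let $\lambda_v$ be the sum of $m_{v,e}$ over the light values, and let $\lambda=\mathbb E_v\lambda_v$.

We first analyse the direction test. Fix $v$. The pair of values tested is $(e,e')$ with probability $P(e,e')=\mathbb E[f_{v,e}(x)f_{v,e'}(y)]$. One of the two values is light with probability at most $2\lambda_v$. Since $O\cap O^{-1}=\emptyset$, the sum of $P(e,e')+P(e',e)$ over $(e,e')\in O$ is at most $1$. By Lemma 3.3, the pairs of heavy values in $O$ therefore have total probability at most
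$$\frac12+\frac{3}{\varepsilon H}\Big(\sum_{e\text{ heavy}}\|f_{v,e}\|_2\Big)^2\le\frac12+\frac{3s}{\varepsilon H}\le0.51 .$$
Here we used that at most $s$ values are heavy and that $\sum_e\|f_{v,e}\|_2^2\le1$. So the direction test fails with probability at least $0.49-2\lambda$.

For the equality test, fix a map $\chi$ from the range of $h$ to $[s]$, and put $g_{v,j}=\sum_{\chi(e)=j}f_{v,e}$. Then $g_{v,j}(x)=\mathbb E_wG_{w,j}(x^{vw})$, where $G_{w,j}$ is the indicator function of $\chi(h(w,\cdot))=j$. Call $v$ *bad* if some $g_{v,j}$ has a coordinate $l$ of degree-$k$ influence greater than $\tau$, and in this case label $v$ by $l$.

By convexity, at least a fraction $\tau/2$ of the neighbours $w$ of a bad vertex satisfy $\operatorname{Inf}^{\le k}_{\pi_{vw}(l)}(G_{w,j})\ge\tau/2$. Each $w$ has at most $2sk/\tau$ coordinates with such an influence on one of its $s$ functions. Label $w$ by a random one of them. If a fraction $\beta$ of the vertices is bad, this labelling satisfies an expected fraction at least $\beta\tau^2/(4sk)$ of the edges. Hence $\beta\le1/100$, for every $\chi$.

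If $v$ is not bad, Theorem 3.2 bounds the probability of passing the equality test at $v$ by
$$\sum_e\operatorname{Stab}_\rho(f_{v,e})\le\sum_j\operatorname{Stab}_\rho(g_{v,j})\le\frac1{100}+\sum_em_{v,e}\big(\mathbb Eg_{v,\chi(e)}\big)^\kappa .$$
Now choose $\chi$ uniformly at random. If $e$ is light at $v$, then the expected value of $\mathbb Eg_{v,\chi(e)}$ is at most $2/s$. By concavity, the expected value of its $\kappa$-th power is at most $1/100$. For heavy $e$ we bound this power by $1$. Averaging over $v$ and $\chi$, we find that the equality test passes with probability at most $1-\lambda+0.03$.

Let $p_1$ and $p_2$ be the failure probabilities of the equality test and the direction test. We have shown that $p_1\ge\lambda-0.03$ and $p_2\ge0.49-2\lambda$. Thus $2p_1+p_2\ge0.43$, and $(p_1+p_2)/2\ge1/10$. ∎

*Proof of Theorem 1.2.* We may replace $\mathbb A$ by its core, in which equality is still a relation. Let $\varphi$ witness instability, and put $e_k=(\bar a_k,\bar b_k)\in A^d$. There are finitely many orbits of $2d$-tuples. So, by Ramsey's theorem, some orbit $O$ contains all increasing pairs from arbitrarily long subsequences of such sequences.

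For $k<l$, the formula $\varphi(\bar a_k,\bar b_l)$ holds and $\varphi(\bar a_l,\bar b_k)$ fails. Thus $O\ne O^{-1}$, and since both are orbits, they are disjoint. Hence Proposition 3.1 applies with $D=A^d$.

Both $O$ and equality on $A^d$ have pp-definitions in $\mathbb A$, say with at most $L$ atoms. Substituting these definitions changes $\operatorname{opt}$ by a factor of at most $L$. This gives a hard gap with $\gamma=1/(10L)$. ∎

## 4. Reducts of Unary Structures

In this section we prove Theorem 1.3. We introduce *labellings* of instances, and show that one can find a labelling after deleting few constraints (Proposition 4.4). We then show that every labelled instance is satisfiable (Proposition 4.9).

### 4.1. Canonical Polymorphisms

Let $U_1,\dots,U_n$ be a partition of $A$ into singletons and infinite sets, and let $G$ be the group of all permutations that preserve each part. An element of $U_c$ has *colour* $c$, and we call $c$ *infinite* if $U_c$ is. The *type* of an assignment $t\colon V\to A$ is its orbit under $G$. It records the colours of the variables, and which variables $t$ identifies.

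An operation $g$ on $A$ is *canonical* if the type of $g(t_1,\dots,t_k)$ depends only on the types of $t_1,\dots,t_k$. A canonical operation induces an operation on the finite set $\mathbf T_V$ of types over a finite set $V$. An operation $w$ is a *weak near-unanimity operation* (WNU) if
$$w(y,x,\dots,x)=w(x,y,x,\dots,x)=\dots=w(x,\dots,x,y).$$

The first assertion of the following theorem is due to Bodirsky and Mottet [8, Lemma 6.7 and Proposition 6.8]. The second is due to Mottet, Nagy, Pinsker and Wrona [22].

**Theorem 4.1.** *Let $\mathbb A$ be a finite-signature reduct of a unary structure. The core of $\mathbb A$ has an expansion $\mathbb A'$ by finitely many constants whose automorphism group is a group $G$ as above. Exactly one of the following holds.*

1. *For every $k\ge3$, some $k$-ary canonical polymorphism of $\mathbb A'$ induces a WNU on every $\mathbf T_V$, and $\operatorname{CSP}(\mathbb A)$ has bounded width.*
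2. *$\mathbb A$ pp-constructs some $\mathbb L_p$, and $\operatorname{CSP}(\mathbb A)$ does not have bounded width.*

In [22], the second case is stated in terms of a uniformly continuous minion homomorphism to the affine clone of a finite module. By [4], this gives a pp-construction of linear equations over the additive group of the module, and hence of $\mathbb L_p$ for a prime $p$ dividing its order.

Until Section 4.5 we assume the first case and replace $\mathbb A$ by $\mathbb A'$. Let $\mathscr C$ be the clone of canonical polymorphisms; it contains $G$. As in [8], we regard each $\mathbf T_V$ as an algebra with the operations induced by $\mathscr C$, and we identify types of a single variable with colours. These algebras are idempotent, and restriction of types is a homomorphism. If $r$ is the maximal arity of $\mathbb A$, then every $\mathbf T_V$ with $1\le|V|\le r$ embeds into $\mathbf T_{[r]}$ by repeating variables. The types that satisfy a given constraint form a subuniverse.

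**Lemma 4.2.** *Let $i$ be an infinite colour and let $g\in\mathscr C$ be $k$-ary. There is a position $j$ such that $g(\bar a)\ne g(\bar b)$ for all $\bar a\in U_i^k$ and $\bar b\in A^k$ with $a_j\ne b_j$. If $g$ induces a WNU on the types of pairs, then every position has this property.*

*Proof.* Suppose that $\bar a,\bar b$ witness that position $j$ fails. Obtain $\bar a'$ from $\bar a$ by replacing $a_j$ with an element of $U_i\setminus\{a_j,b_j\}$. Canonicity gives $g(\bar a')=g(\bar b)=g(\bar a)$. By canonicity again, the restriction of $g$ to $U_i^k$ does not depend on its $j$-th argument.

If every position fails, then $g$ is constant on $U_i^k$. This is impossible, since $x\mapsto g(x,\dots,x)$ preserves types. Finally, position $j$ fails exactly when $g$ yields an equal pair on receiving an unequal pair from $U_i$ in position $j$ and equal pairs from $U_i$ elsewhere. For a WNU this does not depend on $j$. ∎

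### 4.2. Rounding

The *nodes* of an instance are its constraints and the variables that occur in them.

**Definition 4.3.** A *labelling* of an instance consists of the following data.

- A nonempty set $P_C\subseteq\mathbf T_{V_C}$ of types satisfying $C$, for each constraint $C$.
- A set $P_x$ of colours for each variable $x$. Whenever $x\in V_C$, it must be the set of colours that $x$ has in the types of $P_C$.
- A label $\lambda(v,X)$ for each node $v$ and nonempty $X\subseteq P_v$. Each label has an integer *rank*.
- A label $\lambda^*(x,c)$ for each variable $x$ and infinite colour $c\in P_x$.

For $x\in V_C$ and $X\subseteq P_x$, let $X^C$ be the set of types in $P_C$ that give $x$ a colour in $X$. For $X\subseteq P_C$, let $X^C=X$. We require the following for every constraint $C$, all $v,w\in V_C\cup\{C\}$, and all nonempty $X\subseteq P_v$ and $Y\subseteq P_w$.

- **(L1)** $\lambda(v,X)=\lambda(w,Y)$ if and only if $X^C=Y^C$.
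- **(L2)** If $X^C\subsetneq Y^C$, then $\lambda(v,X)$ has smaller rank than $\lambda(w,Y)$.
- **(L3)** Let $x,y\in V_C$ and let $c\in P_x\cap P_y$ be infinite. Then $\lambda^*(x,c)=\lambda^*(y,c)$ if and only if every type in $P_C$ that gives $x$ or $y$ the colour $c$ identifies $x$ with $y$.

**Proposition 4.4.** *There is a randomised polynomial-time algorithm that, given an unsatisfiable instance $I$, returns a sublist that has a labelling. The expected fraction of deleted constraints is $O(1/\log\log(1/\operatorname{opt}(I)))$.*

The use of random thresholds, lengths and hyperplanes is adapted from [3]. We add vectors $\mathbf x_c^*$ that represent individual elements, as in the relaxation for correlation clustering [11].

*Proof.* Implicit constants depend only on $\mathbb A$. Let $N=|\mathbf T_{[r]}|$. Our semidefinite program has a unit vector $\mathbf e$, vectors $\mathbf C_p$ for $p\in\mathbf T_{V_C}$, vectors $\mathbf x_c$ for all colours $c$, and vectors $\mathbf x_c^*$ for the infinite colours. For each constraint $C$ we impose the following conditions.

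- The vectors $\mathbf C_p$ are pairwise orthogonal and sum to $\mathbf e$. Thus $\mu_C(p)=\|\mathbf C_p\|^2$ is a probability distribution.
- For $x\in V_C$, the vector $\mathbf x_c$ is the sum of the $\mathbf C_p$ such that $x$ has colour $c$ in $p$.
- For all $x,y\in V_C$, not necessarily distinct, $\langle\mathbf x_c^*,\mathbf y_c^*\rangle$ is the $\mu_C$-probability that $x$ and $y$ are identified and have colour $c$.

We minimise the average over $C$ of the $\mu_C$-probability that $C$ is violated.

An assignment $s$ gives a feasible solution. The vectors for its colours and types are $\mathbf e$. For $s(x)\in U_c$, the vector $\mathbf x_c^*$ is the member indexed by $s(x)$ of an orthonormal family. All other vectors are zero. So if $\sigma$ is the maximum of the optimal value and $1/|I|$, then $\sigma\le\operatorname{opt}(I)$. As usual we ignore numerical errors, which can be made smaller than any fixed power of $1/|I|$.

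Let $K$ be the largest integer with $K^{-6^{K+1}}\ge\sigma$. Then $K=\Theta(\log\log(1/\sigma))$ as $\sigma\to0$. If $K<2N$, return the empty list. Otherwise choose $k\in[K]$ uniformly and put $\eta=K^{-6^k}$. Note that $\sigma\le\eta^6$ and $N\eta^6\le\eta/2$.

Write $\mathbf v_a$ for the vector of a type or colour $a$ at the node $v$. Define
$$P_v=\{a:\|\mathbf v_a\|^2\ge\eta\},\qquad\mathbf v_X=\sum_{a\in X}\mathbf v_a\quad(X\subseteq P_v).$$
Choose $u\in[0,1)$ uniformly, and choose $\lceil1/\eta\rceil$ independent random hyperplanes through the origin. The label $\lambda(v,X)$ consists of the rank $\lfloor2\|\mathbf v_X\|^2/\eta+u\rfloor$ and the sides of the hyperplanes on which $\mathbf v_X$ lies. The label $\lambda^*(x,c)$ consists of the sides on which $\mathbf x_c^*$ lies. Delete every constraint for which a condition of Definition 4.3 fails. The remaining instance is labelled, and it remains to bound the loss.

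Call $C$ *clean* if every type in $P_C$ satisfies $C$ and no $\mu_C(p)$ lies in $[\eta^6,\eta)$. The first condition fails for at most a fraction $\sigma/\eta\le1/K$ of the constraints. The second fails with probability at most $N/K$, since the $K$ possible intervals are disjoint.

Fix $k$ and a clean constraint $C$. The types outside $P_C$ have total probability less than $N\eta^6$. Hence $P_C$ is nonempty and projects onto $P_x$ for each $x\in V_C$. For $v\in V_C\cup\{C\}$, the vector $\mathbf v_X$ is the sum of $\mathbf C_{X^C}$ and an orthogonal error of squared length less than $N\eta^6$.

If $X^C\subsetneq Y^C$, then $\|\mathbf w_Y\|^2-\|\mathbf v_X\|^2\ge\eta/2$, which gives (L2). If $X^C=Y^C$, then the ranks differ with probability $O(\eta^5)$.

All labelled vectors have length between $\sqrt\eta$ and $1$. We claim that two vectors whose labels are required to be equal form an angle $O(\eta^{5/2})$, and that two vectors whose labels are required to differ form an angle with sine at least $\sqrt\eta$.

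- If $X^C=Y^C$, then $\|\mathbf v_X-\mathbf w_Y\|=O(\eta^3)$.
- If $p\in X^C\setminus Y^C$, then $\mathbf C_p$ is orthogonal to $\mathbf w_Y$, and is the projection of $\mathbf v_X$ onto its line. So $\mathbf v_X$ has distance at least $\sqrt\eta$ from the line through $\mathbf w_Y$.
- If the condition on the right of (L3) holds, then $\|\mathbf x_c^*-\mathbf y_c^*\|^2<2N\eta^6$.
- If it fails, say some type in $P_C$ gives $x$ the colour $c$ without identifying $x$ and $y$. Put $\alpha=\|\mathbf x_c^*\|^2$ and $\beta=\|\mathbf y_c^*\|^2$. The inner product of the two vectors lies between $0$ and $\min(\alpha-\eta,\beta)$, so their squared cosine is at most $1-\eta$.

This proves the claim. A pair of the first kind is separated by some hyperplane with probability $O(\eta^{3/2})$. A pair of the second kind is separated by none with probability $\exp(-\Omega(\eta^{-1/2}))$. There are $O(1)$ pairs, so a clean constraint is deleted with probability $O(1/K)$. ∎

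### 4.3. Weak Prague Instances

A *binary instance* is a graph with a nonempty domain $P_v$ at each node, and a relation on each edge that projects onto both domains. A *realisation* of a walk $p$ chooses a value at each position of $p$ so that consecutive values are related. We write $X+p$ for the set of last values of the realisations that start in $X$, and $X-p$ for the same set for the reversed walk.

Following [3], the instance is a *weak Prague instance* if, for all closed walks $p,q$ at a node $v$ and all $X\subseteq P_v$,
$$X+p=X\ \Rightarrow\ X-p=X,\qquad\qquad X+p+q=X\ \Rightarrow\ X+p=X.$$

A nonempty subuniverse $B$ of an algebra $Q$ *absorbs* $Q$ if some term operation takes its value in $B$ whenever all but at most one of its arguments are in $B$. We use two results of Barto and Kozik. The first is the induction step in their proof that weak Prague instances have solutions [3]; see also [2]. The second is the Absorption Theorem [1, Theorem 2.3].

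**Theorem 4.5.** *Let $\mathbf T$ be a finite idempotent algebra with WNU term operations of all arities $k\ge3$.*

1. *Consider a weak Prague instance whose domains and relations are subuniverses of $\mathbf T$ and $\mathbf T^2$, and in which some domain is not a singleton. Then there are subuniverses $P'_v\subseteq P_v$, at least one of them proper, that induce a weak Prague instance and satisfy one of the following.*
   - *(a) Every $P'_v$ absorbs $P_v$.*
   - *(b) No $P_v$ has a proper absorbing subuniverse, and every $P'_v$ is either $P_v$ or a class of a maximal congruence of $P_v$.*
2. *Let $S,S'$ be finite algebras in the variety of $\mathbf T$ that have no proper absorbing subuniverses. If a subdirect subuniverse of $S\times S'$ is connected as a bipartite graph, then it equals $S\times S'$.*

Fix a labelled instance. It gives a binary instance on its nodes, with an edge between $C$ and each $x\in V_C$, whose relation pairs each type with the colour of $x$. Let $S_v$ be the subuniverse generated by $P_v$. The *closure* is the binary instance defined in the same way with the domains $S_v$. Its relations are generated by the original ones, and every type in $S_C$ satisfies $C$.

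**Lemma 4.6.** *The closure is a weak Prague instance.*

*Proof.* We first work with the domains $P_v$. Consider a step along an edge at $C$ that takes a nonempty set $X$ to $Y$. Then $X^C\subseteq Y^C$. If the inclusion is strict, the rank increases. Otherwise the label is unchanged, and $X$ is exactly the set of values related to a value in $Y$; we call such a step *tight*.

Let $r=(v_0,\dots,v_\ell)$ be a closed walk, and let $(a,b)$ be related along its first step. Follow $\{b\}$ around $r$ repeatedly. Eventually all steps are tight and the label is constant. By (L1), the set reached at a node $v$ is from then on always the same set $X_v$. Tracing tight steps backwards shows that $b\in X_{v_1}$ and $a\in X_{v_0}$. We obtain:

> $(\star)$ If $v_s=v_0$, then for all large $j$ the walk consisting of $j$ copies of $r$ followed by $(v_0,\dots,v_s)$ has a realisation that starts with $a,b$ and ends with $a$.

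Term operations can be applied coordinatewise to realisations with a common $j$. So $(\star)$ also holds in the closure, where we work from now on.

Suppose that $X+p+q=X$ for nonempty walks $p,q$. Applying $(\star)$ to $p$ followed by $q$ gives $X\subseteq X+p$. The set $Y=X+p$ satisfies $Y+q+p=Y$, so in the same way $Y\subseteq Y+q=X$.

Suppose that $X+p=X$, and let $X_j$ be the set reached after $j$ steps of $p$. Let $(a,b)$ be related along step $j$, with $b\in X_j$. Applying $(\star)$ to a cyclic shift of $p$ gives a realisation that leads from $b$ back to $a$, so $a\in X_{j-1}$. Hence $X-p\subseteq X$. The reverse inclusion holds because every value in $X$ starts a realisation of $p$. ∎

Let $i$ be an infinite colour. We call $x,y\in V_C$ *$i$-tied in $C$* if every type in $S_C$ that gives $x$ or $y$ the colour $i$ identifies them.

**Lemma 4.7.** *There are colours $c_x$ and types $p_C\in S_C$, with $x$ of colour $c_x$ in $p_C$ for all $x\in V_C$, that have the following property. If $p_C$ identifies $x$ and $y$ with an infinite colour $i$, then $x$ and $y$ are $i$-tied in $C$.*

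*Proof.* Starting from the closure, apply the first item of Theorem 4.5 until all domains are singletons. This gives $c_x$ and $p_C$.

Fix $C$, an ordered pair $x,y\in V_C$, and an infinite colour $i$. Let $F$ be the set of types in $S_C$ that give $x$ the colour $i$, and let $F^{\ne}$ be the set of those that do not identify $x$ and $y$. By idempotence and Lemma 4.2, both sets are subuniverses. Suppose that $F^{\ne}$ is nonempty. We show that the current domain $Q$ of $C$ always satisfies
$$Q\cap F\ne\emptyset\ \Longrightarrow\ Q\cap F^{\ne}\ne\emptyset .$$
Applied to the final domain and to both orders of $x$ and $y$, this proves the lemma.

The implication holds initially. Suppose that $Q$ satisfies it and is replaced by $Q'$, and that $p\in Q'\cap F$. Choose $p'\in Q\cap F^{\ne}$.

In case (a), let $g\in\mathscr C$ witness the absorption. Apply $g$ with $p'$ in a position given by Lemma 4.2 and $p$ in all other positions. The result lies in $Q'\cap F^{\ne}$.

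In case (b), we may assume that $Q'$ is a class of a maximal congruence $\theta$. Let $\pi\colon Q\to S$ be the surjective homomorphism that returns the colour of $x$, and consider
$$\{(\pi(q),q/\theta):q\in Q\}\subseteq S\times Q/\theta .$$
Being connected in this bipartite graph is a congruence of the simple algebra $Q/\theta$. If it is equality, then $Q\cap F$ lies in one $\theta$-class, so $p'\in Q'$.

Otherwise the graph is connected. Neither factor has a proper absorbing subuniverse, since its preimage would absorb $Q$. By the second item of Theorem 4.5, the relation is the full product. Thus $Q\cap F$ maps onto $Q/\theta$. By Lemma 4.2, a WNU witnesses that $Q\cap F^{\ne}$ absorbs $Q\cap F$. Its image therefore absorbs $Q/\theta$, and so is all of $Q/\theta$. In particular, $Q'$ meets $F^{\ne}$. ∎

### 4.4. Chains of Equalities

Being tied is a property of the generated algebras $S_C$, whereas the labels only describe the generators $P_C$. We connect the two using the largest congruence that keeps the elements of $U_i$ apart. This is a variant of the Leibniz congruence of algebraic logic [5].

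**Lemma 4.8.** *Suppose that $x_{j-1}$ and $x_j$ are $i$-tied in a constraint $C_j$, for each $j\in[m]$. If $x_0,x_m\in V_C$, then $x_0$ and $x_m$ are $i$-tied in $C$.*

*Proof.* For a variable $x$, let $M_x=\bigcup_{c\in S_x}U_c$. This set is closed under $\mathscr C$. Put $\phi(a)=a$ for $a\in U_i$, and $\phi(a)=*$ otherwise. For $a,a'\in M_x$, define $a\equiv a'$ if
$$\phi(g(a,\bar d))=\phi(g(a',\bar d))\quad\text{for all }g\in\mathscr C\text{ and all tuples }\bar d\text{ over }M_x .$$
Since $\mathscr C$ is a clone, $\equiv$ is a congruence of $M_x$, and $\phi$ is constant on its classes.

We first describe the classes. Suppose that a class contains $a\ne b$, where $a$ has an infinite colour $c$. Applying the elements of $G$ that fix $b$, we see that the class contains $U_c$. So every class is of one of two kinds. It is either a union of sets $U_c$, in which case we call it *fixed*, or a singleton $\{a\}$ of an infinite colour $c$. In the second case, every element of $U_c$ forms a class on its own.

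Let $Q_j$ be the set of pairs $(t(x_{j-1}),t(x_j))$, where $t$ has its type in $S_{C_j}$. This relation is closed under $\mathscr C$, and projects onto $M_{x_{j-1}}$ and $M_{x_j}$. Since the variables are $i$-tied, $\phi(a)=\phi(b)$ for all $(a,b)\in Q_j$. It follows that
$$\phi(g(a,\bar d))=\phi(g(b,\bar d'))$$
whenever $(a,b)$ and the coordinatewise pairs of $\bar d,\bar d'$ are in $Q_j$. Hence, for $(a,b),(a',b')\in Q_j$, we have $a\equiv a'$ if and only if $b\equiv b'$.

So $Q_j$ induces an isomorphism $\iota_j\colon M_{x_{j-1}}/{\equiv}\to M_{x_j}/{\equiv}$ that preserves $\phi$. It commutes with $G$, and therefore maps fixed classes to fixed classes. It maps any other class $\{a\}$ to a non-fixed class $\{b\}$ with the same stabiliser in $G$, which forces $b=a$.

Let $\iota$ be the composition of the $\iota_j$, and let
$$Q=\{(a,b)\in M_{x_0}\times M_{x_m}:\iota(a/{\equiv})=b/{\equiv}\}.$$
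Then $Q$ is closed under $\mathscr C$, and $\phi(a)=\phi(b)$ on $Q$. Since $P_C$ generates $S_C$, it suffices to show that $(t(x_0),t(x_m))\in Q$ whenever $t$ has its type in $P_C$. Let $K_0$ be the class of $t(x_0)$, and put $K_j=\iota_j(K_{j-1})$.

*Case 1: $K_0$ is fixed.* Put $X_j=\{c\in P_{x_j}:U_c\subseteq K_j\}$. The set $X_0$ is nonempty. By the definition of $\iota_j$, we have $X_{j-1}^{C_j}=X_j^{C_j}$. So all $X_j$ are nonempty, and (L1) gives $\lambda(x_0,X_0)=\lambda(x_m,X_m)$. Applying (L1) to $C$ gives $X_0^C=X_m^C$, and hence $t(x_m)\in K_m$.

*Case 2: $K_0=\{a\}$, where $a$ has an infinite colour $c$.* Then $c\in P_{x_0}$, and each $\iota_j$ maps $\{a'\}$ to $\{a'\}$ for all $a'\in U_c$. So every type in $P_{C_j}$ that gives $x_{j-1}$ or $x_j$ the colour $c$ identifies them. By induction and (L3), $c\in P_{x_m}$ and $\lambda^*(x_0,c)=\lambda^*(x_m,c)$. Applying (L3) to $C$ gives $t(x_m)=a\in K_m$. ∎

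**Proposition 4.9.** *Every labelled instance is satisfiable in $\mathbb A$.*

*Proof.* Take $c_x$ and $p_C$ from Lemma 4.7. Let $\approx$ be the equivalence relation generated by the pairs that some $p_C$ identifies with an infinite colour. Equivalent variables have the same colour. Assign to the $\approx$-classes of infinite colour pairwise distinct elements of the right colours. Assign to every other variable the unique element of its colour.

We claim that the restriction of this assignment to $V_C$ has type $p_C$. The colours are correct, and variables identified by $p_C$ receive the same value. Suppose that $x,y\in V_C$ are distinct variables that receive the same value of an infinite colour $i$. By Lemma 4.7, they are joined by a chain of $i$-tied pairs. By Lemma 4.8, they are $i$-tied in $C$, so $p_C$ identifies them. This proves the claim, and $p_C$ satisfies $C$. ∎

### 4.5. The Dichotomy

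*Proof of Theorem 1.3.* In the second case of Theorem 4.1, Lemma 2.1 gives a hard gap. In the first case, $\operatorname{CSP}(\mathbb A)$ has bounded width, so we can test satisfiability in polynomial time. If the instance is satisfiable, we return it. Otherwise we run the algorithm of Proposition 4.4. Its output is satisfiable in $\mathbb A'$ by Proposition 4.9, and hence in $\mathbb A$. ∎

## 5. The General Case

It remains to reduce the stable case of Theorem 1.1 to unary structures.

**Lemma 5.1.** *Let $\mathbb A$ be a reduct of an ordered free amalgamation structure $\mathbb B$. If the core $\mathbb M$ of $\mathbb A$ is stable, then $\mathbb A$ is homomorphically equivalent to a reduct of a unary structure.*

*Proof.* The age of $\mathbb B$ is a Ramsey class [23]. By the canonisation theorem [9, Theorem 1], there is therefore a homomorphism $h\colon\mathbb A\to\mathbb M$ such that the orbit of $h(\bar a)$ in $\mathbb M$ depends only on the orbit of $\bar a$ in $\mathbb B$. We claim that, for tuples with distinct entries, it depends only on the orbits of the individual entries.

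Consider two such tuples whose corresponding entries lie in the same orbits. We can transform the ordered structure on the first into that on the second, within the age of $\mathbb B$, by the following moves and their inverses.

- Choose two entries, and delete from all relations other than the order the tuples that contain both. The result is a free amalgam of two substructures.
- Exchange the order of two entries that are consecutive.

Indeed, moves of the first kind remove every tuple that involves distinct entries, and moves of the second kind then produce any desired order.

Suppose that the claim fails. Then a single move changes the orbit of the image under $h$. Let $x,y$ be the two entries involved, and let $\bar c$ list the others. The move gives two structures $r_1,r_2$ on $(x,y,\bar c)$ that agree on $(x,\bar c)$ and on $(y,\bar c)$. If the move is an exchange, choose the names so that $x<y$ in $r_1$.

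For any $n$, form a structure on $\bar c,x_1,\dots,x_n,y_1,\dots,y_n$ in which $(x_k,y_l,\bar c)$ is a copy of $r_1$ if $k\le l$, and a copy of $r_2$ otherwise. Apart from the order, no tuple of a relation contains two distinct $x_k$ or two distinct $y_l$. For a move of the first kind, put all $x_k$ at the position of $x$ in the order, and all $y_l$ at the position of $y$. For an exchange, put $x_1<y_1<x_2<y_2<\cdots$ at their common position.

Without the order, this structure is obtained from copies of $r_1$ and $r_2$ by repeated free amalgamation. So it embeds into $\mathbb B$. The orbit of $h(x_k,y_l,\bar c)$ is then one definable relation of $\mathbb M$ when $k\le l$, and a different one when $k>l$. This contradicts stability, and proves the claim.

Let $\mathbb A''$ be the structure on $B$ whose relations are the preimages under $h$ of the relations of $\mathbb M$. By the claim, they are definable from equality and the finitely many orbits of elements of $\mathbb B$. So $\mathbb A''$ is a reduct of a unary structure. Finally, there are homomorphisms $\mathbb A\to\mathbb A''\to\mathbb M\to\mathbb A$. ∎

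*Proof of Theorem 1.1.* If $\mathbb A$ pp-constructs some $\mathbb L_p$, apply Lemma 2.1. If its core is unstable, apply Theorem 1.2.

Otherwise, Lemma 5.1 gives a homomorphically equivalent reduct $\mathbb A''$ of a unary structure. This structure pp-constructs no $\mathbb L_p$, so its CSP has bounded width by Theorem 4.1. By Theorem 1.3, $\operatorname{CSP}(\mathbb A'')$ is robustly solvable, and the same algorithm works for $\mathbb A$. ∎

## 6. Future Work

We conjecture that the criterion of Theorem 1.1 is correct for every template with equality whose core is homogeneous in a finite relational signature. We have not proved this. Theorem 1.2 and Lemma 2.1 give the hardness half. What is missing is an algorithm for stable cores that are not reducts of unary structures, such as expansions of an equivalence relation with infinitely many infinite classes.

It would also be interesting to improve the loss in Theorem 1.3 to the bound $O(\log\log(1/\varepsilon)/\log(1/\varepsilon))$ of [3], and to classify unstable templates without equality.
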